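# Global classical solutions and large-time asymptotics for the viscous Saint-Venant system with a vacuum free boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the vacuum free boundary problem for the one-dimensional viscous Saint-Venant system is globally well posed when the depth vanishes like any positive power of the distance to the boundary and the initial velocity is merely continuous. No smallness or compatibility condition is needed. For all such data we find the sharp spreading rate of the fluid and the sharp $L^2$ decay rate of the depth. Under a one-sided condition, which all previously treated classical data satisfy, we also prove a sharp pointwise lower bound on the depth and convergence to a self-similar profile.

## 1. Introduction

We study

$$
\rho_t+(\rho u)_y=0,\qquad (\rho u)_t+(\rho u^2+\rho^2)_y=(\rho u_y)_y\qquad\text{in } I(t).
$$

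Here $I(0)=(0,1)$, the endpoints of $I(t)$ move with the fluid, and $\rho$ is positive in $I(t)$ and zero on its boundary. Let $\eta$ be the flow map and $v=\eta_t$. Then $\rho(\eta,t)=\rho_0/\eta_x$, and the problem becomes

$$
\rho_0v_t+\Big(\frac{\rho_0^2}{\eta_x^2}\Big)_x=\Big(\frac{\rho_0v_x}{\eta_x^2}\Big)_x,\qquad \eta=x+\int_0^tv\,ds,\qquad v(\cdot,0)=u_0. \tag{1.1}
$$

We write

$$
d(x)=x(1-x),\qquad m(x)=\int_0^x\rho_0,\qquad M=m(1),\qquad \|f\|_{\rho_0}^2=\int_0^1\rho_0f^2dx .
$$

### Known results

Li, Wang and Xin [1] proved local well-posedness of classical solutions when $\rho_0\in H^5$, $\rho_0\asymp d$, and $u_0$ lies in a weighted $H^6$ space and satisfies compatibility conditions.

The best later result I know of is due to Xin, Zhang and Zhu [2]. They assume that $\rho_0\asymp d^\beta$ and $\rho_0^{1/\beta}\in H^3$, and that $u_0$ lies in a weighted $H^4$ space and satisfies compatibility conditions. They prove local well-posedness for $\beta\ge1$ and **global well-posedness for $1\le\beta<3$**. Their bounds depend on the time interval. For $t\to\infty$, they show that $u$ does not tend uniformly to zero when the total momentum is nonzero.

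Chen, Zhang and Zhu [3] extended the global theory to spherically symmetric flows. Algebraic spreading is known for weak solutions whose density jumps at the boundary [4]. Expanding solutions near affine ones are constructed in [5], in spherical symmetry and with viscosity proportional to the pressure.

### New results

Our only assumption on the depth is the following.

**(H)** $\rho_0\in C^1(0,1)$ is positive, and $\lambda=d\,\rho_0'/\rho_0$ extends continuously to $[0,1]$, with $\lambda(0)=\beta_0>0$ and $\lambda(1)=-\beta_1<0$.

Then $\rho_0$ tends to zero at both ends. Condition (H) holds whenever $\rho_0\asymp d^\beta$ and $\rho_0^{1/\beta}\in C^1[0,1]$, for any $\beta>0$. It also allows logarithmic factors and different rates at the two ends.

A *solution* of (1.1) is a function $v$ such that, for each $T$ in its interval of existence:

- $v\in C([0,1]\times[0,T])$;
- $\eta_x$ is continuous on $(0,1)\times[0,T]$ and lies between two positive constants;
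- $v_t,v_x,v_{xx},\eta_{xx}$ are continuous on $(0,1)\times(0,T]$, and (1.1) holds.

No boundary condition is imposed. The solutions of [1, 2] belong to this class.

**Theorem 1 (global well-posedness).** *Assume (H) and $u_0\in C[0,1]$. Then (1.1) has a solution on $[0,\infty)$, and it is unique on every time interval. Moreover:*

*(a) The functions $\partial_t^kv$ for all $k\ge0$, $v_x$ and $(v-m)_{xx}$ are continuous on $[0,1]\times(0,\infty)$, and $\eta_x$ is continuous on $[0,1]\times[0,\infty)$. At $x=0,1$ we have $v_x=0$ and $\eta_x=1$ for $t>0$. The free boundaries are $C^\infty$ for $t>0$.*

*(b) If $\rho_0\in C^1[0,1]$, then $v_{xx}$ and $\eta_{xx}$ are continuous on $[0,1]\times(0,\infty)$, and (1.1) holds pointwise up to the boundary. If $\rho_0\notin C^1[0,1]$, then $v(\cdot,t)\notin C^2[0,1]$ for every $t>0$.*

*(c) For all times, $\min(u_0-m)\le v-m\le\max(u_0-m)$.*

*(d) Two solutions with the same $\rho_0$ satisfy $\sup_{t\le T}\|\eta-\tilde\eta\|_{\rho_0}\le C\|u_0-\tilde u_0\|_{\rho_0}$, where $C$ depends only on $T,\rho_0,\|u_0\|_\infty,\|\tilde u_0\|_\infty$.*

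Thus the range $1\le\beta<3$ for global existence becomes $0<\beta<\infty$. By uniqueness and (a), (b), the local solutions of [2] with $\beta\ge3$ continue for all time in the classical class $C([0,T];C^2[0,1])\cap C^1([0,T];C[0,1])$ used there. The hypothesis on $u_0$ cannot be weakened if $v$ is to be continuous at $t=0$.

In the next two theorems, the constants $c,C>0$ depend on the data but not on time.

**Theorem 2 (spreading and decay).** *Under the assumptions of Theorem 1, for $t\ge1$ and $1\le q\le2$,*

$$
ct\le|I(t)|\le Ct,\qquad ct^{-1+1/q}\le\|\rho(\cdot,t)\|_{L^q(I(t))}\le Ct^{-1+1/q},\qquad \|\rho(\cdot,t)\|_\infty\le Ct^{-2/3}.
$$

*There is a bounded, strictly increasing function $v_\infty$ such that*

$$
\|v(\cdot,t)-v_\infty\|_{\rho_0}+\|\eta(\cdot,t)/t-v_\infty\|_{\rho_0}\le Ct^{-1/2}.
$$

The finer asymptotics use a one-sided condition.

**(S)** $V_0=u_0+\rho_0'/\rho_0$ belongs to $C^1(0,1)$, and $V_0'\le\Lambda\rho_0$ for some constant $\Lambda$.

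All data of [1, 2] satisfy (S). Indeed, for those data $u_0\in C^1[0,1]$, and $\phi=\rho_0^{1/\beta}\in C^2[0,1]$ has simple zeros at the ends. Hence $V_0'=u_0'+\beta(\phi''/\phi-\phi'^2/\phi^2)\to-\infty$ there.

**Theorem 3 (lower bound and asymptotic profile).** *Assume (S) in addition.*

*(a) For all $x\in[0,1]$ and $t\ge0$,*

$$
\rho(\eta(x,t),t)\ge c\,\frac{\rho_0(x)}{1+t\rho_0(x)}.
$$

*(b) The function $v_\infty$ is Lipschitz, and $\sup_x|\eta(x,t)-tv_\infty(x)|\le Ct^{2/3}$ for $t\ge1$. So the two fronts are at $c_\pm t+O(t^{2/3})$, where $c_-=v_\infty(0)<c_+=v_\infty(1)$.*

*(c) There is $\bar\rho\in L^2(\mathbb R)$, with $\bar\rho\ge c$ a.e. on $[c_-,c_+]$ and $\bar\rho=0$ elsewhere, such that, with $\rho$ extended by zero,*

$$
t\rho(t\,\cdot\,,t)\to\bar\rho\quad\text{in }L^q(\mathbb R),\qquad1\le q<2 .
$$

*Moreover, $t\rho(\eta(x,t),t)\to\bar\rho(v_\infty(x))\in(0,\infty)$ for a.e. $x$.*

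The limit profile therefore jumps at both fronts, although the depth vanishes continuously there at every finite time. The bound in (a) is attained with $c=1$ by the exact solution $v=m(x)$, $\eta_x=1+t\rho_0$.

I do not claim that the exponents $2/3$ are optimal. In particular, the bound $\|\rho\|_\infty\le C/t$ is not proved here. Nor do I track the weighted Sobolev norms of [1, 2].

### Method and credit

The starting point is that $v-m$ solves a diffusion equation with no source term. The proofs also use the following known ideas:

- the integrated momentum equation of Kazhikhov and Shelukhin [6];
- the effective velocity associated with the Bresch–Desjardins entropy [7];
- the parabolic equation for the stress, due to Constantin, Drivas, Nguyen and Pasqualotto [8];
- the effective pressure of Burtea and Haspot [9], which we truncate and rescale in Section 6 to obtain bounds uniform in time;
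- the dispersive functional used by Xin [10], to which we add a logarithmic term that makes it exactly monotone.

## 2. Mass coordinates

We use $m\in[0,M]$ as the space variable. Put $r(m)=\rho_0(x(m))$ and $\delta(m)=\min(m,M-m)$.

**Lemma 4.** *Assume (H).*

*(i) Let $f\in C[0,1]$ satisfy $\int_0^1\rho_0f=0$. Then $\mathcal Af=\rho_0^{-1}\int_0^x\rho_0f$ belongs to $C^1[0,1]$ and vanishes at both ends, and $\|\mathcal Af\|_{C^1}\le C\|f\|_\infty$.*

*(ii) There are $\kappa\in(0,1)$ and $C_0$ such that*

$$
C_0^{-1}\delta^\kappa\le r\le C_0,\qquad \delta|r'|\le C_0r. \tag{2.1}
$$

*Proof.* Since $\int_0^x\rho_0f=-\int_x^1\rho_0f$, it suffices by symmetry to work near $x=0$. There $\rho_0$ is increasing, and (H) gives $\rho_0(sx)/\rho_0(x)\to s^{\beta_0}$ as $x\to0$. Hence

$$
\frac{\mathcal Af(x)}x=\int_0^1\frac{\rho_0(sx)}{\rho_0(x)}f(sx)\,ds
$$

is bounded by $\|f\|_\infty$ and tends to $f(0)/(1+\beta_0)$. Since $(\mathcal Af)'=f-\lambda\,\mathcal Af/d$, part (i) follows.

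The same computation with $f=1$ gives $mr'/r=m\rho_0'/\rho_0^2\to\beta_0/(1+\beta_0)$. This gives (ii) for any $\kappa<1$ exceeding both numbers $\beta_i/(1+\beta_i)$. ∎

From now on the depth $\rho$, the velocity $u$ and the position $y$ are regarded as functions of $(m,t)$, and $\|\cdot\|_p$ is the norm of $L^p(0,M)$. Set

$$
\tau=1/\rho=y_m,\qquad z=u-m,\qquad w=\rho^2z_m,\qquad V=u+\rho_m .
$$

The equations become

$$
\tau_t=u_m=1+z_m,\qquad z_t=w_m=(\rho^2z_m)_m,\qquad w|_{m=0,M}=0. \tag{2.2}
$$

For smooth solutions, direct computation gives

$$
\rho_t=-\rho^2-w,\qquad w_t=\rho^2w_{mm}-2(\rho+w/\rho)w, \tag{2.3}
$$

$$
\rho=r-\Psi-\int_0^t\rho^2ds,\qquad\text{where }\ \Psi=\int_0^tw\,ds=\int_0^m(u-u_0)\,dm', \tag{2.4}
$$

$$
V_t=-2\rho\rho_m=-2\rho(V-u). \tag{2.5}
$$

## 3. Uniform estimates for positive depth

**Proposition 5.** *Let $r\in C^\infty[0,M]$ be strictly positive and satisfy (2.1). Let $z_0\in C^\infty[0,M]$ be constant near each end, with $\|z_0\|_\infty+M\le B$. Then (2.2) has a smooth global solution with data $(\rho,z)=(r,z_0)$, and*

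$$
\min z_0\le z\le\max z_0,\qquad w\le\frac1{4t^2},\qquad\Big|\rho-\frac r{1+tr}\Big|\le4B\delta. \tag{3.1}
$$

*For $0<t\le T$ we also have*

$$
C^{-1}r\le\rho\le Cr,\qquad\delta|\rho_m|\le C\rho, \tag{3.2}
$$

$$
\|w\|_\infty\le Ct^{-3/4},\qquad|\partial_t^kz|+\delta^\kappa|\partial_t^kz_m|\le C_{k,t_0}\quad(k\ge0,\ t\ge t_0>0), \tag{3.3}
$$

$$
\|z(t)-\varphi\|_\infty\le\|z_0-\varphi\|_\infty+C_\varphi t, \tag{3.4}
$$

*where $\varphi$ is any smooth function that is constant near each end. The constants depend only on $M,B,C_0,\kappa,T$ and the indicated parameters.*

*Proof.* **Step 0: local existence and continuation.** We solve (2.3) with $w=0$ at the ends and $w_0=r^2z_0'$. Take $\bar w$ in the unit ball about $w_0$ in the parabolic Hölder space $C^{1/2,1/4}$, with $\bar w(\cdot,0)=w_0$. Solve the ODE $\rho_t=-\rho^2-\bar w$, and then the linear Dirichlet problem

$$
w_t=\rho^2w_{mm}-2(\rho+\bar w/\rho)w .
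$$

By the Schauder estimates [11, Theorem IV.5.2], for small $T$ the map $\bar w\mapsto w$ is bounded and Lipschitz into $C^{5/2,5/4}$. Functions $g$ vanishing at $t=0$ satisfy $\|g\|_{C^{1/2,1/4}}\le CT^{3/4}\|g\|_{C^{5/2,5/4}}$. So the map is a contraction for small $T$.

The function $\rho$ is as regular as $w$. Since $w_0$ vanishes near the ends, the compatibility conditions of every order hold. Repeated use of the Schauder estimates gives smoothness. Put $z=z_0+\int_0^tw_m\,ds$. By (2.3), $(w/\rho^2)_t=w_{mm}$. Hence $w=\rho^2z_m$, and (2.2) holds.

The solution continues as long as $\rho,1/\rho,\rho_m,w$ stay bounded. Indeed, $\rho$ is then Lipschitz in $(m,t)$. The $W^{2,1}_p$ estimate [11, Theorem IV.9.1], followed by the Schauder estimate, then bounds $w$ in $C^{5/2,5/4}$. It therefore suffices to prove (3.1)–(3.4) on the interval of existence.

**Step 1: proof of (3.1).** The first bound is the maximum principle for the Neumann problem (2.2). In particular $|u|\le B$.

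Where $w>0$, we have $2\rho w+2w^2/\rho\ge4w^{3/2}$, so $w_t\le\rho^2w_{mm}-4w^{3/2}$. The function $W=1/(4t^2)$ solves $W'=-4W^{3/2}$ and blows up at $t=0$. So $w-W$ cannot have a positive maximum, which proves the second bound.

Since $\Psi$ vanishes at both ends, $|\Psi|\le2B\delta$. Let $\rho_*=r/(1+tr)$ and $e=\rho-\rho_*+\Psi$. Then

$$
e_t=-(\rho+\rho_*)(e-\Psi),\qquad e|_{t=0}=0 .
$$

Thus $|e|\le2B\delta$, which gives the third bound.

**Step 2: proof of (3.2) and (3.4).** By (2.5), $|V|\le|r'|+B$. Hence

$$
|\rho_m|\le|r'|+2B. \tag{3.5}
$$

By (2.1), $\delta/r\le C_0\delta^{1-\kappa}$. So (3.1) gives $\rho\le Cr$ everywhere. It also gives $\rho\ge\rho_*/2\ge cr$ on $\{\delta\le\delta_T\}$, for a small $\delta_T>0$.

On the interval $\{\delta\ge\delta_T\}$, (3.5) gives $|(\log\rho)_m|\le C\tau$. Moreover,

$$
\int_0^M\tau\,dm\le\int_0^Mr^{-1}dm+2BT\le C .
$$

So $\log\rho$ has bounded oscillation on that interval, and $\rho\ge cr$ everywhere. The second part of (3.2) now follows from (3.5) and (2.1).

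The function $z-\varphi$ solves the Neumann problem for $\partial_t-\partial_m\rho^2\partial_m$ with source $(\rho^2\varphi')_m$. This source is bounded by (3.2), so the maximum principle gives (3.4).

**Step 3: proof of (3.3).** Fix an even integer $p$ with $1-1/p>\kappa$. Define

$$
f_k=\partial_t^kz,\qquad H_k=\rho^{-1}\partial_t^kw,\qquad F_k=H_k-\rho\,\partial_mf_k,\qquad\chi=\rho+H_0 .
$$

Then $f_{k+1}=(\rho H_k)_m$, and $H_k=0$ at the ends. Also

$$
\rho_t=-\chi\rho,\qquad\partial_tH_k=H_{k+1}+\chi H_k,\qquad F_{k+1}=\partial_tF_k-\chi(2H_k-F_k).
$$

We have $F_0=0$ and $F_1=-2(\rho+H_0)H_0$. By induction, $F_k$ is a polynomial in $\rho,H_0,\dots,H_{k-1}$, and for $k\ge1$ the polynomial $F_{k+1}$ is affine in $H_k$.

Write $X=\|f_{k+1}\|_p$. Hölder's and Hardy's inequalities give $|\rho H_k|\le\delta^{1-1/p}X$ and $\|\rho H_k/\delta\|_p\le CX$. By (3.2), and since $\rho\,\partial_mH_k=f_{k+1}-\rho_mH_k$,

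$$
\|H_k\|_\infty+\|\rho\,\partial_mH_k\|_p\le CX. \tag{3.6}
$$

For an even integer $a$, integration by parts gives

$$
\int H_k^a=-\int f_kH_k^{a-2}\big(f_{k+1}+(a-2)\rho\,\partial_mH_k\big)+\int H_k^{a-1}F_k .
$$

Hence, for $(a,s)=(2p,\infty)$ and for $(a,s)=(p,p)$,

$$
\|H_k\|_a^2\le C\|f_k\|_sX+\|F_k\|_a^2. \tag{3.7}
$$

We prove by induction on $k$ that $X$ is bounded on every interval $[t_0,T]$ with $t_0>0$. First we check that

$$
\|H_k\|_p^2+\|F_{k+1}\|_p\le C(1+X)\quad\text{on }[t_0,T]. \tag{3.8}
$$

- For $k=0$, (3.7) gives $\|H_0\|_{2p}^2\le CX$. This implies (3.8), even with $t_0=0$.
- For $k\ge1$, the induction hypothesis bounds $f_1,\dots,f_k$ in $L^p$. By (3.6), $H_0,\dots,H_{k-1}$ are bounded. Thus $|F_k|\le C$ and $|F_{k+1}|\le C(1+|H_k|)$, and (3.7) with $a=s=p$ gives (3.8).

Let $f=f_{k+1}$ and $\mathcal D=\int f^{p-2}\rho^2f_m^2$. Test the equation $f_t=(\rho H_{k+1})_m$ with $f^{p-1}$, and use $H_{k+1}=\rho f_m+F_{k+1}$. This gives

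$$
\frac1p\frac{d}{dt}X^p\le-\frac{p-1}2\mathcal D+CX^{p-2}(1+X)^2 .
$$

On the other hand, $f=(\rho H_k)_m$ gives

$$
X^p=-(p-1)\int f^{p-2}\rho f_mH_k\le C\mathcal D^{1/2}X^{(p-2)/2}(1+X)^{1/2}.
$$

Whenever $X\ge1$, we therefore have $\mathcal D\ge cX^{p+1}$ and $X'\le-cX^2+CX$. It follows that

$$
X(t)\le C\big(1+(t-t_0)^{-1}\big),
$$

whatever the value of $X(t_0)$. Since $t_0>0$ is arbitrary, this closes the induction.

Now $\rho\,\partial_mf_k=H_k-F_k$ is bounded, so $|\partial_mf_k|\le C\delta^{-\kappa}$. As $\delta^{-\kappa}$ is integrable, $f_k$ is bounded too. Finally, for $k=0$ we have $X\le C/t$, and so

$$
\|w\|_\infty^2\le2\|w\|_2\|w_m\|_2\le C\|H_0\|_{2p}X\le Ct^{-3/2}.\qquad∎
$$

## 4. Proof of Theorem 1

**Existence.** Let $z_0=u_0-m$ and $B=\|z_0\|_\infty+M$. Approximate $z_0$ uniformly by smooth functions $z_{0,n}$ that are constant near each end and take values in $[\min z_0,\max z_0]$.

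The functions $r(\varepsilon+(1-2\varepsilon/M)m)$ are positive, belong to $C^1[0,M]$, and satisfy (2.1). Smoothing them gives positive smooth functions $r_n\to r$ uniformly, which satisfy (2.1) with constant $2C_0$. Let $(\rho_n,z_n)$ be the solutions given by Proposition 5.

By (3.3) and the Arzelà–Ascoli theorem, along a subsequence every $\partial_t^kz_n$ converges uniformly on each set $[0,M]\times[t_0,T]$. By (3.4), with $\varphi$ close to $z_0$, the $z_n$ converge uniformly on $[0,M]\times[0,T]$. Then (2.4) and Gronwall's inequality show that the $\rho_n$ converge uniformly there too. Also $w_n=\int_0^m\partial_tz_n$ converges uniformly for $t\in[t_0,T]$.

The limit satisfies (2.2) for $t>0$. It also satisfies (2.4), (3.1), and the first bounds in (3.2) and (3.3).

For fixed $m$, (2.4) is an ODE for $\int_0^t\rho^2ds$, and its dependence on $m\in(0,M)$ is $C^1$. So $\rho_m$ is continuous on $(0,M)\times[0,\infty)$. Differentiating (2.4) in $m$ gives (2.5).

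Define $v(x,t)=u(m(x),t)$ and $\eta=x+\int_0^tv\,ds$. Integrating $\tau_t=u_m$ gives $\eta_x=\rho_0\tau$. By (3.2), this lies between positive constants on $[0,T]$.

**Regularity.** Put $b=1/\eta_x$. Then (2.4) and the identity $w=\int_0^mz_t$ read

$$
b=g-\rho_0\int_0^tb^2ds,\quad g:=1-\mathcal A(v-u_0),\qquad(v-m)_x=b^{-2}\mathcal Av_t. \tag{4.1}
$$

Lemma 4 applies because $w$ and $\Psi$ vanish at $m=M$. It gives $g\in C([0,\infty);C^1[0,1])$ and $\mathcal Av_t\in C((0,\infty);C^1[0,1])$. So $b$ and $v_x$ extend continuously to the boundary, with values $1$ and $0$. Next,

$$
b_x=g_x-\rho_0'\int_0^tb^2ds-2\rho_0\int_0^tb\,b_x\,ds .
$$

Multiply by $d$ and use $d\rho_0'=\lambda\rho_0$. We get a linear Volterra equation for $d\,b_x$ whose coefficients are continuous on $[0,1]\times[0,\infty)$. Hence $d\,b_x$ is continuous there. If $\rho_0\in C^1[0,1]$, the same argument applies to $b_x$ itself. Finally,

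$$
(v-m)_{xx}=b^{-2}(\mathcal Av_t)_x-2b^{-3}(d\,b_x)\frac{\mathcal Av_t}{d}
$$

is continuous on $[0,1]\times(0,\infty)$. Since $v_{xx}=(v-m)_{xx}+\rho_0'$, the function $v$ is a solution, and (a) and (b) hold. Part (c) is contained in (3.1).

**Uniqueness and stability.** Consider any solution, and write $J=\eta_x$ and $\varrho=\rho_0/J$. Equation (1.1) says that $\rho_0v_t+(\varrho^2+\varrho_t)_x=0$. Integrating from time $t_0$ and letting $t_0\to0$ gives, in distributions in $x$,

$$
\rho_0(v-u_0)+\partial_x\Big(\varrho-\rho_0+\int_0^t\varrho^2ds\Big)=0 .
$$

For two solutions we therefore have

$$
\rho_0(\eta-\tilde\eta)_t=\rho_0(u_0-\tilde u_0)-Q_x,\qquad Q=\varrho-\tilde\varrho+\int_0^t(\varrho^2-\tilde\varrho^2)\,ds .
$$

The function $Q$ vanishes at both ends, because $|Q|\le C\rho_0$. Multiply by $\eta-\tilde\eta$ and integrate by parts. Note that

$$
(J-\tilde J)(\varrho-\tilde\varrho)\le-c\rho_0(J-\tilde J)^2,\qquad|\varrho^2-\tilde\varrho^2|\le C\rho_0|J-\tilde J| .
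$$

With $E=\|\eta-\tilde\eta\|_{\rho_0}^2$ and $N=\int_0^t\|J-\tilde J\|_{\rho_0}^2ds$, Young's inequality gives

$$
E'+cN'\le\|u_0-\tilde u_0\|_{\rho_0}^2+E+CTN .
$$

Gronwall's inequality gives uniqueness. Since the bounds on $J$ and $\tilde J$ are then those of (3.2), it also gives (d). ∎

## 5. Proof of Theorem 2

For $t\ge1$ set

$$
R=t\rho,\qquad\sigma=1/R,\qquad U=tu-y,\qquad A=t\rho u_m .
$$

On bounded time intervals, $A=tv_x/\eta_x$ is bounded, and $\tau$ and $\log R$ are integrable in $m$. This justifies the computations below. We have

$$
U_t=tw_m,\qquad U_m=\tau(A-1),\qquad tw=\rho(A-R),\qquad t\,\partial_t\log R=1-A. \tag{5.1}
$$

Therefore

$$
\frac d{dt}\frac{\|U\|_2^2}2=-\int(A-R)(A-1)\,dm,\qquad t\frac d{dt}\int(R-\log R)\,dm=-\int(R-1)(A-1)\,dm .
$$

Adding these and dividing by $t$ gives the identity

$$
\frac d{dt}\left[\frac{\|U\|_2^2}{2t}+\int_0^M(R-\log R)\,dm\right]=-\frac{\|U\|_2^2}{2t^2}-\frac{\|A-1\|_2^2}t .
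$$

Since $R-\log R\ge R/2$, it follows that

$$
\|U\|_2^2\le Ct,\qquad\int_0^MR\,dm\le C,\qquad\int_1^\infty\Big(\frac{\|U\|_2^2}{t^2}+\frac{\|A-1\|_2^2}t\Big)dt\le C. \tag{5.2}
$$

**The limit velocity.** We have $(y/t)_t=U/t^2$ and $u-y/t=U/t$. So $y/t$ and $u$ converge in $L^2$ at rate $t^{-1/2}$ to a common limit $u_\infty$, and $|u_\infty|\le B$. For $m_1<m_2$,

$$
(m_2-m_1)^2\le\int_{m_1}^{m_2}R\,dm\int_{m_1}^{m_2}\sigma\,dm\le C\,\frac{y(m_2,t)-y(m_1,t)}t .
$$

Thus $u_\infty$ has a strictly increasing representative. We set $v_\infty=u_\infty\circ m$.

**Spreading and $L^q$ decay.** The last inequality gives $|I(t)|\ge ct$, and $|u|\le B$ gives $|I(t)|\le1+2Bt$.

In Eulerian variables, $\int\rho\,dy=M$ and $\int\rho^2dy=\int\rho\,dm\le C/t$. Interpolation gives the upper $L^q$ bound. The lower bound follows from $M\le\|\rho\|_{L^q(I(t))}|I(t)|^{1-1/q}$.

**Uniform decay.** Let $G=\int_0^mU\,dm'$. Then $G_t=tw$, and $\rho_t=-\rho^2-w$ gives

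$$
t(R+G)_t=R-R^2 .
$$

Fix $T\ge1$, and let $R^*$ be the maximum of $R$ on $[0,M]\times[1,T]$. Fix $m$. Let $\langle\cdot\rangle$ denote the average over a subinterval of $[0,M]$ that contains $m$ and has length $h=MT^{-1/3}$. By (5.2), for $1\le t\le T$,

$$
\langle R\rangle+|G(m,t)-\langle G\rangle|\le C/h+C\sqrt{hT}\le L:=C_1T^{1/3}.
$$

We choose $C_1\ge\max(1,\|R(\cdot,1)\|_\infty)$. The function $Y(t)=(R+G)(m,t)-\langle R+G\rangle$ then satisfies

$$
|Y-R|\le L,\qquad Y(1)\le2L,\qquad tY'\le R-R^2+R^*L .
$$

If $Y>2L+\sqrt{R^*L}$, then $R>1+\sqrt{R^*L}$, and so $Y'<0$. Hence $Y\le2L+\sqrt{R^*L}$ on $[1,T]$. Since $m$ is arbitrary, $R^*\le3L+\sqrt{R^*L}$, and therefore $R^*\le6L$. This gives $\|\rho(\cdot,T)\|_\infty\le CT^{-2/3}$. ∎

## 6. Proof of Theorem 3

Solving (2.5) gives

$$
V=e^{-2\int_0^t\rho}\,V_0+\int_0^t2\rho u\,e^{-2\int_s^t\rho}\,ds .
$$

By (3.3), $u_m=1+w/\rho^2=O(t^{-3/4})$ as $t\to0$, locally uniformly in $(0,M)$. So we may differentiate this formula in $m$. By (S), the function $P=V_m$ is continuous on $(0,M)\times[0,\infty)$, and $P(\cdot,0)\le\Lambda$. For $t>0$,

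$$
\rho_{mm}=P-u_m,\qquad P_t=2\rho(u_m-P)-2\rho_m^2\le2\rho(u_m-P). \tag{6.1}
$$

Write $\tau_0=1/r$ and $k(s)=s-2\log s$. The function $k$ is strictly increasing on $[2,\infty)$ and tends to infinity.

### Proof of (a)

Let $t_m=\max\{1,(16B\delta(m))^{-1}\}$. This is a continuous function of $m\in(0,M)$. We treat the regions $t\le t_m$ and $t\ge t_m$ separately.

**The region $t\le t_m$.** Here $\theta=\tau/(\tau_0+t)$ lies between two positive constants. Indeed, if $16B\delta\max(1,\tau_0)\le1$, then $8B\delta(\tau_0+t)\le1$, and (3.1) gives $|1/\theta-1|\le1/2$. By (2.1), the remaining values of $m$ lie in a compact subset of $(0,M)$. There $t_m$ is bounded and (3.2) applies.

Since $\partial_t\log\theta=\rho(u_m-\theta)$, inequality (6.1) gives

$$
\partial_t(P-2\log\theta)\le2\rho\big(k(\theta)-(P-2\log\theta)\big).
$$

Hence $P\le C$ in this region. Also $\tau_0\le C_0\delta^{-\kappa}\le Ct_m$, so $\sigma=\tau/t\le C$ on the curve $t=t_m$.

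**The region $t\ge t_m$.** Set

$$
\hat\sigma=\max(\sigma,2),\qquad\Pi=P-2\log\hat\sigma .
$$

For each $m$, the function $\Pi$ is locally Lipschitz in $t$. We claim that for a.e. $t$,

$$
\Pi_t\le2\rho(\hat\sigma-P)=2\rho\big(k(\hat\sigma)-\Pi\big). \tag{6.2}
$$

Where $\sigma>2$, this follows from (6.1) and $\partial_t\log\sigma=\rho(u_m-\sigma)$. Where $\sigma\le2$, we have $\hat\sigma_t=0$ a.e. There the bound $w\le1/(4t^2)$ gives $u_m\le1+\sigma^2/4\le2$, so (6.1) again yields (6.2).

Choose $K>2$ so large that $\sigma\le K$ and $\Pi\le k(K)$ on the curve $t=t_m$. Suppose that, for some $T$, the maximum $K'$ of $\sigma$ on the compact set $\{t_m\le t\le T\}$ exceeds $K$. It is attained at a point $(m_*,t_*)$ with $t_*>t_{m_*}$.

Along $m=m_*$, (6.2) gives $\Pi_t\le2\rho(k(K')-\Pi)$, and $\Pi<k(K')$ at time $t_{m_*}$. Hence $\Pi(m_*,t_*)<k(K')$, which means that $P(m_*,t_*)<K'$.

At $(m_*,t_*)$ the depth has a local minimum in $m$, so $\rho_{mm}\ge0$. Also $\sigma_t\ge0$ there. But then

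$$
0\le t\sigma_t=u_m-\sigma=P-\rho_{mm}-K'<0,
$$

a contradiction. So $\sigma\le K$ in this region. Now (6.2) gives $\Pi\le k(K)$, and hence $P\le K$.

After enlarging $K$, we have proved that

$$
\tau\le K(\tau_0+t),\qquad P\le K\qquad\text{on }(0,M)\times[0,\infty). \tag{6.3}
$$

The first bound is (a).

### Proof of (b)

Since $\int_0^M\tau_0\,dm=1$, (6.3) gives

$$
|y(m,t)-y(m',t)|/t\le K|m-m'|+K/t .
$$

So $u_\infty$ is $K$-Lipschitz, and $v_\infty$ is Lipschitz. Compare $y/t-u_\infty$ with its average over an interval of length $h$, and use the $L^2$ rate from Theorem 2. This gives

$$
\|y/t-u_\infty\|_\infty\le C\big(h+t^{-1}+(ht)^{-1/2}\big).
$$

Taking $h=Mt^{-1/3}$ proves (b).

### Proof of (c)

We first show that

$$
\sigma(m,t)\to u_\infty'(m)\quad\text{as }t\to\infty,\ \text{for a.e. }m. \tag{6.4}
$$

**Choice of times and points.** Let $e=|u-y/t|+|y/t-u_\infty|$. We have $y/t-u_\infty=-\int_t^\infty Us^{-2}ds$. So (5.2) and Hardy's inequality in time give $\int_1^\infty\|e\|_2^2\,dt<\infty$.

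We can therefore choose $t_n\in[2^n,2^{n+1}]$ such that the functions $e_n=\sqrt{t_n}\,e(\cdot,t_n)$, extended by zero, satisfy $\sum_n\|e_n\|_2^2<\infty$. The Hardy–Littlewood maximal operator $\mathcal M$ is bounded on $L^2$, so $\mathcal Me_n\to0$ a.e.

Fix $m_0\in(0,M)$ such that:

- $\mathcal Me_n(m_0)\to0$;
- the derivative $s_0=u_\infty'(m_0)$ exists;
- $\int_1^\infty(A(m_0,t)-1)^2\,dt/t<\infty$.

Almost every $m_0$ has these properties. For $|\mu|\le2$ and large $n$, put $m_n(\mu)=m_0+\mu/\sqrt{t_n}$ and

$$
R_n(\mu)=R(m_n(\mu),t_n),\qquad G_n(\mu)=\int_{m_0}^{m_n(\mu)}U(m,t_n)\,dm,
$$

$$
\xi_n(\mu)=\sqrt{t_n}\,\Big(\frac{y(m_n(\mu),t_n)}{t_n}-u_\infty(m_0)\Big).
$$

We have $\int_{-2}^2e_n(m_n(\mu))\,d\mu\le4\mathcal Me_n(m_0)\to0$. Hence $G_n\to0$ uniformly, and $\xi_n\to s_0\mu$ in $L^1(-2,2)$. Since $\xi_n'=1/R_n$,

$$
1/R_n\to s_0\quad\text{in distributions on }(-2,2). \tag{6.5}
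$$

**From weak to pointwise convergence.** By (5.1), (6.1) and (6.3),

$$
(R_n+G_n)''=P-\sigma\le K .
$$

For large $n$, the function $\Theta_n=R_n+G_n+1+\frac K2(4-\mu^2)$ is therefore concave and nonnegative on $[-2,2]$. Every such function satisfies $|\Theta_n(\mu)-\Theta_n(0)|\le\frac{|\mu|}2\Theta_n(0)$. By (6.3), $R_n(0)\ge1/(2K)$ for large $n$. It follows that

$$
\Big|\frac{R_n(\mu)}{R_n(0)}-1\Big|\le C|\mu|+o(1),\qquad\text{uniformly in }\mu .
$$

Divide by $R_n(\mu)$ and integrate against a smooth probability density supported in $(-\varepsilon,\varepsilon)$. By (6.5),

$$
\limsup_n|1/R_n(0)-s_0|\le C\varepsilon s_0 .
$$

Letting $\varepsilon\to0$ gives $\sigma(m_0,t_n)\to s_0$. For $t\in[2^n,2^{n+1}]$, (5.1) and the Cauchy–Schwarz inequality give

$$
\Big|\log\frac{\sigma(m_0,t)}{\sigma(m_0,t_n)}\Big|\le\int_{2^n}^{2^{n+1}}|A(m_0,s)-1|\,\frac{ds}s\to0 .
$$

This proves (6.4).

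**The profile.** By (5.2) and Fatou's lemma, $\int_0^Mdm/u_\infty'\le C$. In particular, $0<u_\infty'\le K$ a.e. Define $\bar\rho$ a.e. on $[c_-,c_+]$ by

$$
\bar\rho(u_\infty(m))=1/u_\infty'(m),
$$

and set $\bar\rho=0$ elsewhere. Then $\bar\rho\ge1/K$ a.e. on $[c_-,c_+]$. Changing variables gives $\int\bar\rho=M$ and $\int\bar\rho^{\,2}=\int dm/u_\infty'<\infty$. The convergence along almost every particle path is (6.4).

Let $\rho^t(\xi)$ be $t$ times the Eulerian depth at the point $t\xi$ and time $t$. For $0\le\varphi\in C_c(\mathbb R)$, part (b), (6.4) and dominated convergence give

$$
\int(\rho^t-\varphi)_+\,d\xi=\int_0^M\big(1-\sigma\,\varphi(y/t)\big)_+dm\ \longrightarrow\ \int_0^M\big(1-u_\infty'\,\varphi(u_\infty)\big)_+dm=\int(\bar\rho-\varphi)_+\,d\xi .
$$

Letting $\varphi\to\bar\rho$ in $L^1$ shows that $\int(\rho^t-\bar\rho)_+\,d\xi\to0$. Both functions have integral $M$, so $\rho^t\to\bar\rho$ in $L^1$. Finally, $\|\rho^t\|_{L^2}^2=\int R\,dm\le C$, and interpolation gives convergence in $L^q$ for $1\le q<2$. ∎
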